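\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{The Clifford model for twisted free loop fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f,g:X\to Y$ be maps of simply connected spaces with polynomial cohomology over a commutative ring, that of $X$ being evenly graded. The cohomology algebra of the space of paths from $f(x)$ to $g(x)$ is computed by a Clifford deformation of the Koszul complex. When the cohomology of $Y$ is evenly graded too, the quadratic form is expressed by Steenrod squares. This solves the multiplicative extension problem in Munkholm's collapse theorem without inverting $2$, and gives the integral cohomology rings of homogeneous spaces and biquotients of torsion free Lie groups. For the free loop space we show that the condition $Sq_1=0$ in Saneblidze's splitting theorem is also necessary.
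\end{abstract}
\maketitle

\section{Introduction}

Given maps $f,g:X\to Y,$ let $P=\Lambda(f,g)$ be the space of pairs $(x,\ell),$ where $\ell$ is a path in $Y$ from $f(x)$ to $g(x).$ We call $\Omega Y\to P\overset{\xi}{\to}X$ the \emph{twisted free loop fibration}. For $f=g=1_Y$ its total space is the free loop space $\Lambda Y.$ For constant $g$ it is the homotopy fibre of $f,$ such as the fibre $G/K$ of $BK\to BG.$ The homotopy pullback of $X_1\to Y\leftarrow X_2$ is obtained by taking $X=X_1\times X_2.$ Throughout, $X$ and $Y$ are simply connected and of finite type, and cohomology has coefficients in a commutative ring $\Bbbk\neq0.$

Saneblidze \cite[Theorem 1]{San} proved that there is an algebra isomorphism $H^*(\Lambda Y)\approx S(U)\otimes\bigwedge(s^{-1}U)$ when $H^*(Y)=S(U)$ is polynomial and the operation $Sq_1[z]=[z\smile_1z]$ vanishes on it. The right-hand side is a Koszul complex with zero differential. Additively this is part of a general fact. By Munkholm's theorem \cite{Mun}, if $\Bbbk$ is a principal ideal domain, $X_1,Y,X_2$ have polynomial cohomology, and $Sq_1=0$ for $X_1$ and $X_2,$ then the cohomology of the homotopy pullback is $\Tor_{H^*(Y)}(H^*(X_1),H^*(X_2)),$ the cohomology of a Koszul complex. The product, however, need not be the Koszul one, as $U(2)/U(1)=\mathbb{R}P^3$ shows \cite{Baum}. Our aim is to determine it.

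We replace the cochains of $P$ by a bitwisted tensor product in which $H^*(X)$ is a central subalgebra. In this model we compute the squares and the commutators of the elements that transgress to the generators of $H^*(Y).$ A rewriting argument shows that these quadratic relations determine all products in cohomology. We obtain the following theorem, in which $Y$ is subject to no condition on $Sq_1.$

\begin{theorem}\label{main}
Let $H=H^*(X)=\Bbbk[t_1,t_2,\dots]$ be an evenly graded polynomial algebra, and let $H^*(Y)=\Bbbk[y_1,y_2,\dots]$ be any polynomial algebra. Set
\[
a_i=f^*y_i-g^*y_i,\qquad c_{il}=f^*\Big(\frac{\partial\, Sq_1y_i}{\partial y_l}\Big),\qquad
\theta(a,b)=\sum_m\theta_m\frac{\partial a}{\partial t_m}\frac{\partial b}{\partial t_m},
\]
where $\theta_m\in H^{2|t_m|-2}$ is given by \eqref{thetam}, and let $q_i\in H^{2|y_i|-2}$ be given by \eqref{qi}. Let $C$ be the dg $H$-algebra generated by elements $u_i$ of degree $|y_i|-1,$ with $du_i=a_i$ and the relations
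\[
u_iu_j+u_ju_i=\theta(a_i,a_j)\quad(i\neq j),\qquad u_i^2=q_i+\sum_lc_{il}u_l .
\]
Then $C$ is, as a complex, the Koszul complex of the sequence $a_1,a_2,\dots$ in $H,$ and there is an isomorphism of graded $H$-algebras
\[
H^*(\Lambda(f,g))\approx H^*(C).
\]
\end{theorem}

A polynomial cohomology algebra is evenly graded exactly when $Sq_1=0$ on it (see Theorem \ref{loop}), so the hypotheses on the cohomology are those of Munkholm. If $H^*(Y)$ is evenly graded, which is automatic unless $2=0$ in $\Bbbk,$ then $c_{il}=0$ and $C$ is a Clifford algebra over $H.$ Its quadratic form can then be read off from the cohomology.

\begin{theorem}\label{formula}
In Theorem \ref{main} let $\Bbbk$ be a subring of $\mathbb{Q}.$ Choose any classes $\theta_m\in H^{2|t_m|-2}(X)$ and $\eta_i\in H^{2|y_i|-2}(Y)$ that reduce modulo $2$ to $Sq^{|t_m|-2}t_m$ and $Sq^{|y_i|-2}y_i.$ Then one can take these $\theta_m$ and
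\[
q_i=\tfrac12\big(\theta(a_i,a_i)-f^*\eta_i+g^*\eta_i\big).
\]
Moreover, $H^*(\Lambda(f,g);\Bbbk')\approx H^*(C\otimes\Bbbk')$ as algebras for every commutative $\Bbbk$-algebra $\Bbbk'.$
\end{theorem}

By Lemma \ref{subring}, this covers every coefficient ring over which $H^*(X)$ and $H^*(Y)$ are evenly graded polynomial algebras. In particular, let $K,L\subset G$ be compact connected Lie groups with torsion free homology. Theorem \ref{formula}, applied to $X=BK\times BL$ and $Y=BG,$ gives the integral cohomology ring of $G/L,$ its $K$-equivariant cohomology ring, and the cohomology ring of the biquotient $K\backslash G/L$ when the action is free.

For the free loop space no parity condition is needed.

\begin{theorem}\label{loop}
Let $H^*(Y)=S(U)=\Bbbk[y_1,y_2,\dots]$ be any polynomial algebra. Then $H^*(\Lambda Y)$ is the graded commutative $H^*(Y)$-algebra with generators $\nu_i$ of degree $|y_i|-1$ and relations
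\[
\nu_i^2=\sum_l\frac{\partial\, Sq_1y_i}{\partial y_l}\,\nu_l .
\]
The following are equivalent: {\rm(i)} $H^*(Y)$ is evenly graded; {\rm(ii)} $Sq_1y_i=0$ for all $i;$ {\rm(iii)} $H^*(\Lambda Y)\approx S(U)\otimes\bigwedge(s^{-1}U)$ as graded algebras.
\end{theorem}

The multiplicative extension problem for $G/K$ was raised by Gugenheim and May \cite[p.~viii]{GM}. When $2$ is invertible there are no extensions. This is due to Franz \cite{Fr1} for homogeneous spaces, to Carlson and Franz \cite{CF} for biquotients, and, as reported in \cite{Car}, to unpublished work of Huebschmann \cite{Hue} for general pullbacks. The case of a non-invertible $2$ is left open in \cite{Car}. The closest precedent for Theorem \ref{formula} is Franz's twisted product for smooth toric varieties \cite{Fr2}, where $Y$ is the classifying space of a torus and $X$ is a Davis--Januszkiewicz space. For maps $BT\to BT'$ our quadratic form reduces to his. Clifford algebras play a similar role for quotients of even ring spectra \cite{JW}. Over $\mathbb{F}_2$ the presentation in Theorem \ref{loop} is known \cite{BO}, \cite{KK}.

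Our resolution of $H$ is a variant of the one in \cite[\S7]{San}, with repeated variables allowed. It gives an explicit form, over any ring, of the $E_2$-formality proved by Horel \cite{Hor} over prime fields and by Franz \cite{Fr1} for tori. The product on the bitwisted tensor product comes from that of Kadeishvili and Saneblidze \cite{KS}.

The evenness of $H^*(X)$ cannot be dropped from Theorem \ref{main}, even additively. Schochet \cite{Sch} showed that the Eilenberg--Moore spectral sequence does not collapse for the fibre of the map $K(\mathbb{Z}/2\oplus\mathbb{Z}/2,2)\to K(\mathbb{Z}/2,4)$ given by the product of the fundamental classes. For $X$ with odd generators we treat only the free loop space. When $Y$ has odd generators, we obtain the $q_i$ as classes of explicit cocycles, but have no formula for them in terms of primary operations. The paper ends with some examples, one of which answers a question from \cite{Car}.

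\section{Some preliminaries and conventions}

We write $a\sim b$ if $a-b$ is a coboundary. An odd polynomial generator can occur only if $2=0$ in $\Bbbk,$ and then signs are irrelevant. Therefore \emph{all signs are written as if the $y_i$ had even degree}, and a formula stated for even cocycles holds for all cocycles when $2=0.$

\subsection{Coefficients}\label{coeff}
Finite type means that the integral homology is finitely generated in each degree. (If $\Bbbk$ is a field, Theorems \ref{main} and \ref{loop} only need this for the homology over $\Bbbk.$) The spaces $\Omega Y$ and $P$ are then of finite type too. The complex $C^*(Y;\mathbb{Z})$ is homotopy equivalent to a sum of complexes $\mathbb{Z}$ and $\mathbb{Z}\overset{n}{\to}\mathbb{Z}.$ If $H^*(Y)$ is free, its summands $\Bbbk/n\Bbbk$ are projective, so that $C^*(Y)$ splits and $H^*(Y;M)=H^*(Y)\otimes M$ for every $\Bbbk$-module $M.$

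\begin{lemma}\label{subring}
Let $\Bbbk_0\subset\mathbb{Q}$ be generated by the inverses of the primes that are invertible in $\Bbbk.$ If $H^*(Y;\Bbbk)$ is an evenly graded polynomial algebra, so is $H_0=H^*(Y;\Bbbk_0).$
\end{lemma}

\begin{proof}
Let $n_d$ be the number of generators of degree $d.$ If a prime $p$ is not invertible in $\Bbbk,$ then $\Bbbk$ has a residue field of characteristic $p,$ and so $H^*(Y;\mathbb{F}_p)$ is evenly graded. Hence $H_0$ is free and $H_0\otimes\Bbbk=H^*(Y;\Bbbk).$ The module $Q^d$ of indecomposables of $H_0$ in degree $d$ satisfies $\dim Q^d/pQ^d=n_d$ for each such $p,$ and $\dim Q^d=n_d$ if $\Bbbk_0=\mathbb{Q}.$ Thus $Q^d$ is generated by $n_d$ elements. The resulting surjection from a polynomial algebra onto $H_0$ is bijective, since the ranks agree in each degree.
\end{proof}

\subsection{Homotopy $G$-algebras and the bar construction}
Cochains are normalized. They form a natural algebra over the surjection operad $\mathcal{X},$ whose components are acyclic in positive dimensions \cite{MS}, \cite{BF}. A \emph{homotopy $G$-algebra} (hga) is an algebra over the suboperad generated by the product and the operations $E_{p,1}(a_1,\dots,a_p;b),$ which correspond up to sign to the sequences $(b,a_1,b,\dots,a_p,b).$ This suboperad has a basis consisting of the surjections with no equal adjacent terms and no subsequence $i,j,i,j$ with $i\neq j$ (loc.\ cit.). Our hga's are unital and augmented, $E_{0,1}$ is the identity, and $E_{p,1},$ $p\geq1,$ vanishes when an argument is $1.$ A commutative algebra is an hga with $E_{p,1}=0$ for $p\geq1.$

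We use the signs of \cite{San}. In the bar construction $BF$ of an hga $F$ one has $d[a]=-[da],$ and $d[a|b]=(-1)^{|a|}[ab]$ for cocycles $a,b.$ Write $\tau:BF\to F$ for the universal twisting cochain and $\sum\mathbf{a}'\otimes\mathbf{a}''$ for the coproduct of $\mathbf{a}=[a_1|\cdots|a_p].$ Then $BF$ is a dg bialgebra with the product $\circ$ determined by
\begin{equation}\label{tau}
\tau(\mathbf{a}\circ[\ ])=\tau(\mathbf{a}),\qquad \tau(\mathbf{a}\circ[b])=E_{p,1}(a_1,\dots,a_p;b),
\end{equation}
and by $\tau(\mathbf{a}\circ\mathbf{b})=0$ for longer $\mathbf{b}.$ Put $a\smile_1b=(-1)^{|a|-1}E_{1,1}(a;b).$ Then
\begin{equation}\label{cup1}
d(a\smile_1b)=-da\smile_1b-(-1)^{|a|}a\smile_1db-ab+(-1)^{|a||b|}ba,
\end{equation}
and for $a,b$ of even degree
\begin{equation}\label{circ}
[a]\circ[b]=[a|b]-[b|a]-[a\smile_1b].
\end{equation}
For even cocycles the Hirsch formulas read
\begin{equation}\label{hirsch}
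\begin{aligned}
a\smile_1bc&=(a\smile_1b)c+b(a\smile_1c),\\
bc\smile_1a&=(b\smile_1a)c+b(c\smile_1a)+d\,e(b,c;a),
\end{aligned}
\end{equation}
with $e=\pm E_{2,1}.$ We abbreviate $\{a,b\}=a\smile_1b+b\smile_1a.$ On cochains we also have Steenrod's operation $\smile_2\,\in\mathcal{X}(2),$ normalized by
\begin{equation}\label{cup2}
d(a\smile_2b)=da\smile_2b+(-1)^{|a|}a\smile_2db+a\smile_1b+(-1)^{|a||b|}b\smile_1a .
\end{equation}
Since $\mathcal{X}(2)$ is acyclic, $a\smile_2b\sim b\smile_2a$ for even cocycles.

Let $\phi:F\to S$ be an hga map. The twisted tensor product $S\otimes BF$ has the differential
\[
d(s\otimes\mathbf{a})=ds\otimes\mathbf{a}+(-1)^{|s|}s\otimes d\mathbf{a}-(-1)^{|s|}\textstyle\sum s\,\phi\tau(\mathbf{a}')\otimes\mathbf{a}''.
\]
It is an associative dga under the product
\begin{equation}\label{smash}
(s\otimes\mathbf{a})(s'\otimes\mathbf{b})=\textstyle\sum(-1)^{|\mathbf{a}''||s'|}\,s\,(\mathbf{a}'\cdot s')\otimes\mathbf{a}''\circ\mathbf{b},
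\end{equation}
where $\mathbf{a}\cdot s=(-1)^{|\mathbf{a}|}E_{p,1}(\phi a_1,\dots,\phi a_p;s).$ This is \cite[Theorem 7.1]{KS} with the signs of \cite[Remark 2]{San}. No connectivity assumption is needed \cite[\S2]{Fr2}.

\subsection{The path fibration}\label{path}
Let $H^*(Y)=\Bbbk[y_1,y_2,\dots],$ and choose representing cocycles $\hat y_i.$ Write $Sq_1y_i$ as a linear combination $p_i$ of words in the $y_l;$ thus $p_i=0$ if $H^*(Y)$ is evenly graded. Choose cochains $\gamma_i$ with
\[
d\gamma_i=\hat y_i\smile_1\hat y_i-p_i(\hat y).
\]
Let $\ev_0,\ev_1:Y^I\to Y$ be the evaluation maps and $\delta=\ev_0^*-\ev_1^*.$ The cochains of $Y^I$ that vanish on the constant paths form an acyclic complex $\mathcal{J},$ which contains the image of $\delta.$ Choose $v_i\in\mathcal{J}$ with $dv_i=\delta\hat y_i.$ If $2=0,$ define $D$ on words by
\[
D(y_{l_1}\cdots y_{l_r})=\sum_{n=1}^r\ev_0^*(\hat y_{l_1}\cdots\hat y_{l_{n-1}})\,v_{l_n}\,\ev_1^*(\hat y_{l_{n+1}}\cdots\hat y_{l_r})
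\]
and extend it linearly; otherwise put $D=0.$ In both cases $dD(p_i)=\delta p_i(\hat y).$

\begin{lemma}\label{universal}
In $C^*(Y^I)$ one has
\[
v_i^2+dv_i\smile_1v_i+\delta\gamma_i+D(p_i)-dv_i\smile_2\ev_1^*\hat y_i\sim0 .
\]
\end{lemma}

\begin{proof}
Drop the index $i.$ By \eqref{cup1}, $d(v^2+dv\smile_1v)=-dv\smile_1dv.$ Furthermore,
\[
d(\delta\gamma+D(p))=\delta(\hat y\smile_1\hat y)=dv\smile_1dv+\{dv,\ev_1^*\hat y\}.
\]
By \eqref{cup2} the expression in the lemma is therefore a cocycle. It lies in the acyclic complex $\mathcal{J}.$
\end{proof}

Let $\Omega\subset Y^I$ be the space of paths between two given points. The restriction of $v_i$ to $\Omega$ is a cocycle; denote its class by $\sigma_i.$ The next lemma is classical, and we recall the argument because $\Bbbk$ is arbitrary.

\begin{lemma}\label{borel}
The products $\sigma_{i_1}\cdots\sigma_{i_r},$ $i_1<\dots<i_r,$ $r\geq0,$ form a basis of $H^*(\Omega).$
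\end{lemma}

\begin{proof}
The space $\Omega$ is a fibre of $\ev_0$ on the contractible space of paths with a fixed end. In the Serre spectral sequence $E_r$ of this fibration, $E_2=H^*(Y)\otimes H^*(\Omega)$ and $\sigma_i$ transgresses to $y_i.$ Consider the spectral sequence
\[
\bar E_r=\Bbbk[y_i:|y_i|\geq r]\otimes\textstyle\bigwedge(u_i:|y_i|\geq r),\qquad d_ru_i=y_i\ \text{ for }|y_i|=r .
\]
By the Leibniz rule, sending $y^\alpha u_{i_1}\cdots u_{i_n},$ $i_1<\dots<i_n,$ to $y^\alpha\sigma_{i_1}\cdots\sigma_{i_n}$ defines a map of spectral sequences $\bar E_r\to E_r.$ It is bijective on the base and on $E_\infty.$ By the comparison theorem \cite[Theorem XI.11.1]{ML} it is bijective on the fibre.
\end{proof}

\section{The resolution $F$}

In this section $H=H^*(X)=\Bbbk[t_1,t_2,\dots]$ is evenly graded. Choose cocycles $\hat t_m$ representing $t_m$ and cochains $\beta_m$ with $d\beta_m=\hat t_m\smile_1\hat t_m.$ Set
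\begin{equation}\label{thetam}
\theta_m=[\,2\beta_m-\hat t_m\smile_2\hat t_m\,]\in H .
\end{equation}

\subsection{The hga $F$}
Let $\alpha=(\alpha_1,\alpha_2,\dots)$ run over the nonzero multi-indices of finite support, and let $(m)$ denote the $m$-th unit multi-index. Let $V$ be the free $\Bbbk$-module on elements $w_\alpha$ of even degree $2+\sum\alpha_m(|t_m|-2),$ together with a pair of elements $e_r,de_r,$ $|e_r|=|r|,$ for each homogeneous cochain $r\in C^{>0}(X).$ Let $F$ be the free hga on $V$ with
\[
dw_\alpha=\sum_{\alpha'+\alpha''=\alpha}w_{\alpha'}\smile_1w_{\alpha''}.
\]
By \eqref{circ} this formula is equivalent to $d[w_\alpha]=\sum[w_{\alpha'}]\circ[w_{\alpha''}]$ in $BF.$ If the latter holds for all smaller indices, the right-hand side is a cocycle by associativity. Hence $d^2=0$ by induction. The augmentation ideal $\bar F$ lies in positive degrees.

Define hga maps
\[
H\overset{\rho}{\longleftarrow}F\overset{\phi}{\longrightarrow}C^*(X).
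\]
The map $\rho$ sends $w_{(m)}$ to $t_m$ and the other generators to $0.$ For $\phi$ put $\phi e_r=r$ and
\[
\phi w_{(m)}=\hat t_m,\qquad \phi w_{2(m)}=\beta_m,\qquad \phi w_{(m)+(n)}=\hat t_m\smile_2\hat t_n\quad(m<n).
\]
The remaining $\phi w_\alpha$ are chosen inductively. This is possible because $\phi(dw_\alpha)$ is a cocycle of odd degree, and hence a coboundary.

\begin{proposition}\label{resolution}
The map $\rho$ is a homotopy equivalence of complexes, and $H(\phi)=H(\rho).$ Every cocycle of $X$ of degree at least $2$ is the image under $\phi$ of a cocycle.
\end{proposition}

\begin{proof}
Give $w_\alpha$ the weight $\alpha,$ give $t_m$ the weight $(m),$ and give each pair $e_r,de_r$ a new independent weight. Then $F,$ $H$ and their bar constructions are direct sums over the weights of finitely generated free complexes. So it suffices to show that $\rho$ is a quasi-isomorphism. Let $W=T(s^{-1}V)$ be the tensor algebra with $d[w_\alpha]=\sum[w_{\alpha'}][w_{\alpha''}]$ and $d[e_r]=-[de_r].$ Let $j:W\to BF$ be the evident map of dga's.

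We claim that $j$ is a quasi-isomorphism. Filtering by the number of occurrences of generators, we may assume that $dw_\alpha=0,$ so that $V$ is a subcomplex of $F.$ Each basis sequence of the hga operad is uniquely a concatenation of blocks $(b,A_1,b,\dots,A_p,b),$ $p\geq0,$ where the $A_n$ are again such sequences. Different blocks have no letter in common, nor do different $A_n.$ Therefore $F$ is a free graded algebra, and the map
\[
BF\otimes V\to\bar F/\bar F^2,\qquad[a_1|\cdots|a_p]\otimes b\mapsto E_{p,1}(a_1,\dots,a_p;b),
\]
is bijective. Since $F$ is free, the projection $\overline{BF}\to s^{-1}(\bar F/\bar F^2)$ is a quasi-isomorphism. By \eqref{tau} its composite with the chain map
\[
\circ:BF\otimes s^{-1}V\to\overline{BF}
\]
is the above bijection, so $\circ$ is a quasi-isomorphism. On $\overline W=W\otimes s^{-1}V$ the map $j$ is $j\otimes1$ followed by $\circ.$ The claim follows by induction on the weight.

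The contractible pairs $[e_r],[de_r]$ do not affect $H(W).$ The subalgebra generated by the $[w_\alpha]$ is the cobar construction of the coalgebra dual to a polynomial algebra. Thus $H(W)$ is the exterior algebra on the $[w_{(m)}].$ Likewise $H(BH)$ is the exterior algebra on the $[t_m].$ Hence the algebra map $B\rho\circ j$ is a quasi-isomorphism, and so is $B\rho.$ In a given nonzero weight, the quotient of $BF$ by the subcomplex $s^{-1}\bar F$ is built from tensor products of components of $F$ of smaller weight, and similarly for $H.$ A second induction on the weight shows that $\rho$ is a quasi-isomorphism.

The algebra maps $H(\phi)$ and $H(\rho)$ agree on the generators $[w_{(m)}].$ Finally, a cocycle of degree at least $2$ has the form $\phi z+dr=\phi(z+de_r)$ with $dz=0.$
\end{proof}

In particular, $N=\ker\rho$ is acyclic. It contains all values of $E_{p,1},$ $p\geq1,$ and all elements of odd degree.

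\subsection{The pairing $\theta$}
Let $z,z'\in\bar F$ be even cocycles. Choose $w\in N$ with $dw=\{z,z'\},$ and set
\[
\Theta(z,z')=[\,\phi w-\phi z\smile_2\phi z'\,]\in H .
\]
As $N$ is acyclic, this class does not depend on $w.$

\begin{proposition}\label{pairing}
$\Theta(z,z')=\theta(\rho z,\rho z'),$ where $\theta$ is the pairing in Theorem \ref{main}.
\end{proposition}

\begin{proof}
The pairing $\Theta$ is bilinear and symmetric. If $z=db,$ then \eqref{cup1} shows that we may take $w=-\{b,z'\},$ and \eqref{cup2} gives $\phi w-\phi z\smile_2\phi z'=-d(\phi b\smile_2\phi z').$ Thus $\Theta$ depends only on the classes $\rho z$ and $\rho z'.$

Let $dw'=\{z,z'\}$ and $dw''=\{z,z''\}$ with $w',w''\in N.$ By \eqref{hirsch} we can compute $\Theta(z,z'z'')$ with $w=w'z''+z'w''+e(z',z'';z).$ Hence
\[
\Theta(z,z'z'')-\Theta(z,z')\rho z''-\rho z'\,\Theta(z,z'')
\]
is represented by the value at $(a,b,c)=(\phi z,\phi z',\phi z'')$ of the operation
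\[
e(b,c;a)-a\smile_2bc+(a\smile_2b)c+b(a\smile_2c).
\]
By \eqref{hirsch} and \eqref{cup2} this value is a cocycle for any three even cocycles in any $\mathcal{X}$-algebra, in particular in the free one. So the operation is a $2$-dimensional cycle of $\mathcal{X}(3),$ and therefore a boundary. Thus $\Theta$ induces a derivation of $H$ in each variable. Taking $w=w_{(m)+(n)}$ gives $\Theta(w_{(m)},w_{(n)})=0$ for $m<n,$ and taking $w=2w_{2(m)}$ gives $\Theta(w_{(m)},w_{(m)})=\theta_m.$
\end{proof}

\section{The bitwisted tensor model for $\Lambda(f,g)$}

Let $S=C^*(P).$ We suppress the maps $\xi^*:C^*(X)\to S$ and $C^*(Y^I)\to S$ from the notation. Thus $\phi$ is also an hga map $F\to S,$ and $v_i\in S$ satisfies $dv_i=f^*\hat y_i-g^*\hat y_i.$

\subsection{The dg algebra $A$}
Let $A=S\otimes BF\otimes H$ be the two-sided bar construction, twisted by $\phi\tau$ on the left and by $\rho\tau$ on the right. Its differential is that of $S\otimes BF$ plus the term
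\[
\partial(s\otimes\mathbf{a}\otimes h)=\textstyle\sum(-1)^{|s|+|\mathbf{a}'|}s\otimes\mathbf{a}'\otimes\rho\tau(\mathbf{a}'')h .
\]
Extend the product \eqref{smash} to $A$ so that $H$ is central.

\begin{proposition}\label{model}
$A$ is a dg $H$-algebra, and the inclusion $S\to A$ is a quasi-isomorphism of dga's. Every cocycle of $X$ is cohomologous in $A$ to its class in $H\subset A.$
\end{proposition}

\begin{proof}
By \eqref{smash}, the map $1\otimes\Delta:S\otimes BF\to(S\otimes BF)\otimes BF$ is multiplicative. Since $\rho$ kills $E_{p,1}$ for $p\geq1,$ formula \eqref{tau} gives
\[
\rho\tau(\mathbf{a}\circ\mathbf{b})=\rho\tau(\mathbf{a})\varepsilon(\mathbf{b})+\varepsilon(\mathbf{a})\rho\tau(\mathbf{b}),
\]
where $\varepsilon$ is the counit. Hence $\partial$ is an $H$-linear derivation, and $A$ is a dg $H$-algebra. The inclusion factors through the two-sided bar construction as $S\to S\otimes BF\otimes F\to A.$ The first map is the standard homotopy equivalence. The second is a quasi-isomorphism, by Proposition \ref{resolution} and the filtration by bar length. For $z\in\bar F$ we have in $A$
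\begin{equation}\label{dz}
d[z]=-[dz]-\phi z+\rho z .
\end{equation}
So $\phi z\sim\rho z$ for a cocycle $z,$ and the last assertion follows from $H(\phi)=H(\rho).$
\end{proof}

We record two consequences of \eqref{smash} and \eqref{dz}. For even $z\in\bar F,$ odd $s\in S$ and $w\in N,$
\begin{equation}\label{rules}
[z]s+s[z]=\phi z\smile_1s,\qquad -[dw]\sim\phi w .
\end{equation}

Choose cocycles $y_i',y_i''\in F$ with $\phi y_i'=f^*\hat y_i$ and $\phi y_i''=g^*\hat y_i.$ Set
\[
z_i=y_i'-y_i'',\qquad U_i=v_i+[z_i]\in A .
\]
Then $dv_i=\phi z_i,$ and $dU_i=\rho z_i=a_i$ by \eqref{dz}. Let $K=H\otimes\bigwedge(u_1,u_2,\dots),$ $du_i=a_i,$ be the Koszul complex.

\begin{proposition}\label{koszul}
The $H$-linear chain map $K\to A$ given by $u_{i_1}\cdots u_{i_r}\mapsto U_{i_1}\cdots U_{i_r}$ for $i_1<\dots<i_r$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Filter both sides by the degree in $H.$ The filtrations are finite in each degree, so it is enough to consider the map modulo $H^{>0},$ namely $\bigwedge(u_1,u_2,\dots)\to S\otimes BF.$

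Let $\Omega$ be the fibre of $\xi$ over a point. Let $\psi:S\otimes BF\to C^*(\Omega)$ be the restriction map on $S\otimes[\ ]$ and zero in positive bar length. It is a dga map, since $\phi(\bar F)$ restricts to zero on $\Omega.$ As $F\to C^*(X)$ is a quasi-isomorphism and $F$ is a sum of finite free complexes, $H(\psi)$ is the Eilenberg--Moore map $\Tor_{C^*(X)}(C^*(P),\Bbbk)\to H^*(\Omega).$ For a fibration of spaces of finite type with simply connected base, this map is bijective \cite{EM}, \cite{GM}. (For a general $\Bbbk,$ take the derived tensor product of the integral statement with $\Bbbk.$) Finally, $\psi(U_i)$ represents $\sigma_i,$ and Lemma \ref{borel} applies.
\end{proof}

\subsection{The quadratic relations in $A$}
The cocycle $y_i'\smile_1y_i'-p_i(y')$ has odd degree, so it lies in $N.$ The same holds with $y''$ in place of $y'.$ Choose $w_i',w_i''\in N$ with
\[
dw_i'=y_i'\smile_1y_i'-p_i(y'),\qquad dw_i''=y_i''\smile_1y_i''-p_i(y'').
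\]
Then $\phi w_i'-f^*\gamma_i$ and $\phi w_i''-g^*\gamma_i$ are cocycles of $X,$ and we define
\begin{equation}\label{qi}
q_i=[\phi w_i'-f^*\gamma_i]-[\phi w_i''-g^*\gamma_i]-\theta(a_i,g^*y_i)\in H .
\end{equation}

\begin{proposition}\label{relations}
In $A$ one has
\[
U_iU_j+U_jU_i\sim\theta(a_i,a_j),\qquad U_i^2\sim q_i+\textstyle\sum_lc_{il}U_l .
\]
\end{proposition}

\begin{proof}
Choose $w\in N$ with $dw=\{z_j,z_i\}.$ By \eqref{circ} and \eqref{rules},
\[
U_iU_j+U_jU_i\sim v_iv_j+v_jv_i+dv_i\smile_1v_j+dv_j\smile_1v_i+\phi w .
\]
Adding $d(v_i\smile_1v_j)$ changes the right-hand side into $v_i\smile_1dv_j+dv_j\smile_1v_i+\phi w.$ Subtracting $d(dv_j\smile_2v_i)$ then gives $\phi w-\phi z_j\smile_2\phi z_i.$ By Propositions \ref{pairing} and \ref{model} this is cohomologous to $\theta(a_i,a_j).$

For the square, choose $w\in N$ with $dw=\{z_i,y_i''\}.$ Then
\begin{align*}
U_i^2&=v_i^2+dv_i\smile_1v_i-[z_i\smile_1z_i],\\
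z_i\smile_1z_i&=d(w_i'-w_i''-w)+p_i(y')-p_i(y'').
\end{align*}
Using \eqref{rules} and Lemma \ref{universal} we obtain
\[
U_i^2\sim(\phi w_i'-f^*\gamma_i)-(\phi w_i''-g^*\gamma_i)-(\phi w-\phi z_i\smile_2\phi y_i'')-L_i\sim q_i-L_i,
\]
where $L_i=D(p_i)+[\,p_i(y')-p_i(y'')\,].$ If $H^*(Y)$ is evenly graded, then $L_i=0$ and we are done.

It remains to show that $L_i\sim\sum c_{il}U_l$ when $2=0.$ Let $z,b\in\bar F$ be cocycles, let $v\in S$ satisfy $dv=\phi z,$ and put $U=v+[z].$ We have
\begin{align*}
d\big([b]\,U+[b|z]\big)&=\rho(b)U+\phi(b)v+[bz],\\
d\big(v\smile_1\phi b+[z\smile_1b]\big)&=\phi(b)v+[bz]+v\phi(b)+[zb].
\end{align*}
Hence $\rho(b)U\sim\phi(b)v+[bz]\sim v\phi(b)+[zb].$ Applying this twice gives
\[
\rho(b)\rho(b')U\sim\phi(b)\,v\,\phi(b')+[bzb']
\]
for cocycles $b,b'\in F.$ For a word $\mu=y_{l_1}\cdots y_{l_r}$ take $b=y'_{l_1}\cdots y'_{l_{n-1}},$ $U=U_{l_n},$ $b'=y''_{l_{n+1}}\cdots y''_{l_r},$ and sum over $n.$ The terms $bz_{l_n}b'$ telescope, so that
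\[
D(\mu)+[\,\mu(y')-\mu(y'')\,]\sim\sum_nf^*(y_{l_1}\cdots y_{l_{n-1}})\,g^*(y_{l_{n+1}}\cdots y_{l_r})\,U_{l_n}.
\]
The words of $p_i$ have odd degree. If $y_l$ is even, the coefficients of $U_l$ therefore have odd degree and vanish, as does $c_{il}.$ If $y_l$ is odd, then $dU_l=a_l=0,$ so $a_jU_l=d(U_jU_l)$ for all $j.$ Thus we may replace $g^*$ by $f^*$ in the coefficients of $U_l,$ and their sum becomes $c_{il}.$
\end{proof}

\section{The Clifford dg algebra $C$}

Let $T=H\langle u_1,u_2,\dots\rangle$ be the free $H$-algebra, with $H$ central and $du_i=a_i.$ Let $J\subset T$ be the ideal generated by the elements
\[
r_{ij}=u_iu_j+u_ju_i-q_{ij}\quad(i>j),\qquad r_{ii}=u_i^2-q_i-\textstyle\sum_lc_{il}u_l,
\]
where $q_{ij},q_i,c_{il}\in H$ have the appropriate degrees. We assume that $c_{il}=0$ when $y_l$ is even, and that $q_{ij}=0$ when $y_i$ or $y_j$ is odd. These conditions hold in Theorem \ref{main}, because $H$ is evenly graded and so $a_l=0$ for odd $y_l.$ Each $r_{ij}$ is then a cocycle, and $C=T/J$ is a dga. We identify $K$ with the subcomplex of $T$ spanned over $H$ by the strictly increasing words.

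\begin{lemma}\label{rewrite}
The map $K\to C$ is bijective. Let $\Phi:T\to A$ be a map of dg $H$-algebras such that $\Phi|_K$ is a quasi-isomorphism and each $\Phi(r_{ij})$ is a coboundary. Then $H^*(A)\approx H^*(C)$ as $H$-algebras.
\end{lemma}

\begin{proof}
Let $H'$ be the quotient of the polynomial algebra $H[u_l:y_l\text{ odd}]$ by the corresponding $r_{ll}.$ The leading terms $u_l^2$ of these relations are pairwise coprime, so $H'$ is free over $H$ on the square-free monomials. The algebra $C$ is the Clifford algebra of a quadratic form on the free $H'$-module generated by the remaining $u_i.$ It therefore has the increasing monomials as a basis \cite[\S9]{Bou}. Thus $T=K\oplus J$ as complexes.

Let $K_{>j}\subset K$ be the subcomplex spanned by the increasing words in the letters $u_n,$ $n>j.$ A word that is not strictly increasing is uniquely of the form $\mu\,u_iu_j\,\mu'$ with $i\geq j$ and $\mu'\in K_{>j}:$ here $u_j\mu'$ is its longest strictly increasing final segment. Order the words first by length and then lexicographically. The element $\mu\,r_{ij}\,\mu'$ is the given word plus an $H$-linear combination of smaller ones. So these elements and the increasing words together form an $H$-basis of $T.$ Since $T=K\oplus J,$ the map
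\[
\bigoplus_{i\geq j}T\otimes_HK_{>j}\longrightarrow J,\qquad\mu\otimes\mu'\longmapsto\mu\,r_{ij}\,\mu',
\]
is bijective. It is a chain map because the $r_{ij}$ are cocycles.

Write $\Phi(r_{ij})=db_{ij},$ and define $h:J\to A$ by
\[
h(\mu\,r_{ij}\,\mu')=(-1)^{|\mu|}\,\Phi(\mu)\,b_{ij}\,\Phi(\mu').
\]
Then $dh+hd=\Phi$ on $J.$ Consequently, the two algebra maps
\[
H^*(C)\longleftarrow H^*(T)=H^*(K)\oplus H^*(J)\longrightarrow H^*(A)
\]
both vanish on $H^*(J)$ and are bijective on $H^*(K).$ They are therefore surjections with the same kernel.
\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{loop}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $q_{ij}=\theta(a_i,a_j),$ and define $\Phi:T\to A$ by $\Phi(u_i)=U_i.$ By Propositions \ref{koszul} and \ref{relations}, Lemma \ref{rewrite} applies. By Proposition \ref{model}, $H^*(A)\approx H^*(P)$ as $H$-algebras.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
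Both polynomial algebras are evenly graded, so $p_i=0.$ Set $\eta_i=[\,2\gamma_i-\hat y_i\smile_2\hat y_i\,].$ This class reduces modulo $2$ to $Sq^{|y_i|-2}y_i.$ Adding a cocycle to $\gamma_i$ changes $\eta_i$ by an arbitrary element of $2H^{2|y_i|-2}(Y),$ so every lift arises in this way. The same holds for the classes $\theta_m$ of \eqref{thetam}.

Since $d(2w_i')=\{y_i',y_i'\},$ Proposition \ref{pairing} gives
\[
2[\phi w_i'-f^*\gamma_i]=\theta(f^*y_i,f^*y_i)-f^*\eta_i,
\]
and likewise for $g.$ Substituting $f^*y_i=a_i+g^*y_i$ and using \eqref{qi}, we find
\begin{equation}\label{twoq}
2q_i=\theta(a_i,a_i)-f^*\eta_i+g^*\eta_i .
\end{equation}
As $H$ is torsion free, this determines $q_i.$

The complexes $S,$ $A$ and $K$ are flat over the principal ideal domain $\Bbbk.$ Hence $S\to A\leftarrow K$ remain quasi-isomorphisms after tensoring with $\Bbbk'.$ The dga map $S\otimes\Bbbk'\to C^*(P;\Bbbk')$ is a quasi-isomorphism because $P$ is of finite type. Now apply Lemma \ref{rewrite} to $\Phi\otimes\Bbbk'.$
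\end{proof}

\begin{proof}[Proof of Theorem \ref{loop}]
We only use Subsection \ref{path}. On $\Lambda Y\subset Y^I$ the map $\delta$ vanishes, so $v_i$ restricts to a cocycle; let $\nu_i$ be its class. By Lemma \ref{borel} and the Leray--Hirsch theorem, the square-free monomials in the $\nu_i$ form an $H^*(Y)$-basis of $H^*(\Lambda Y).$ Lemma \ref{universal}, restricted to $\Lambda Y,$ gives the stated relations. The algebra they define is spanned by the square-free monomials, so there are no others.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are now clear. Suppose that (iii) holds and that some generator $y=y_i$ has odd degree $n.$ Then $2=0.$ Passing to a residue field, we may assume that $\Bbbk$ is a field. Write $y=\sum\lambda_jx_j$ with $\lambda_j\in\Bbbk$ and $x_j\in H^n(Y;\mathbb{F}_2).$ Then $Sq_1y=\sum\lambda_j^2Sq^{n-1}x_j.$ Since $Sq^1Sq^{n-1}=Sq^n,$ the $\Bbbk$-linear extension of $Sq^1$ sends $Sq_1y$ to $y^2\neq0.$ So $Sq_1y$ is a nonzero polynomial of odd degree, and Euler's identity shows that one of its partial derivatives is nonzero. Thus $\nu_i^2\notin H^*(Y).$

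It follows that the squares of the elements of degree $n-1$ span a subspace of $H^*(\Lambda Y)$ of dimension greater than $\dim H^{n-1}(Y).$ In $S(U)\otimes\bigwedge(s^{-1}U)$ they span a subspace of dimension exactly $\dim H^{n-1}(Y).$ This contradicts (iii).
\end{proof}

\begin{corollary}\label{untwisted}
In Theorem \ref{main} let $H^*(Y)$ be evenly graded. If all $q_i$ and all $\theta(a_i,a_j),$ $i\neq j,$ lie in the ideal $(a_1,a_2,\dots),$ then $H^*(P)$ is isomorphic as an algebra to the cohomology of the Koszul algebra $H\otimes\bigwedge(u_1,u_2,\dots).$ This conclusion holds if $2$ is invertible, and also, over any $\Bbbk,$ if $H$ is concentrated in degrees divisible by $4.$
\end{corollary}

\begin{proof}
The elements of the ideal are coboundaries in $A,$ so Lemma \ref{rewrite} applies with $q_i=q_{ij}=0.$ If $2$ is invertible, take $\beta_m=\frac12\hat t_m\smile_2\hat t_m$ and $\gamma_i=\frac12\hat y_i\smile_2\hat y_i.$ Then $\theta_m=0$ and $\eta_i=0,$ and $q_i=0$ by \eqref{twoq}, whose proof is valid over any $\Bbbk.$ For the last case, note that $\theta_m$ and $q_i$ have degree $2$ modulo $4.$
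\end{proof}

Thus the results of \cite{Fr1}, \cite{CF}, \cite{Hue} on the algebra structure are recovered for the spaces considered here. Moreover, $H^*(G/K;\mathbb{Z})\approx\Tor_{H^*(BG)}(\mathbb{Z},H^*(BK))$ as rings whenever $G$ is torsion free and $K$ is a product of symplectic groups.

In the examples we apply Theorem \ref{formula} with $\Bbbk=\mathbb{Z}.$

\begin{example}
Let a circle in $SU(n)$ have weights with elementary symmetric functions $s_i.$ For the homogeneous space $SU(n)/U(1)$ we have $H=\mathbb{Z}[t]$ and $a_i=s_it^i,$ $2\leq i\leq n.$ Since $Sq^0t=t$ and $Sq^2c_2=c_3,$ we get $q_2=\frac12(4s_2^2-s_3)t^3.$

For the weights $(-3,1,1,1)$ the ideal of the $a_i$ is $(6t^2,2t^3,t^4).$ It contains $q_2=76t^3,$ and it contains the other structure constants because they are multiples of $t^4.$ So the cohomology ring of this space is the torsion product with its usual multiplication, over $\mathbb{Z}$ as well as over $\mathbb{F}_2.$ This case was left undecided in the introduction of \cite{Car}.

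For the weights $(1,1,1,-1,-2)$ we have $(s_2,s_3,s_4,s_5)=(-4,-2,3,2)$ and $q_2=33t^3.$ Modulo $2$ the ideal is $(t^4),$ and $u_2$ is a cocycle of degree $3$ with $u_2^2=t^3\neq0.$ In a Koszul algebra all odd classes square to zero. Thus the deformation is nontrivial already for the simply connected space $SU(5)/U(1).$
\end{example}

\begin{example}
Let $X=Y=BT^2,$ let $f$ be induced by squaring, and let $g$ be constant. Then $du_i=2t_i,$ $u_i^2=t_i$ and $u_1u_2=-u_2u_1.$ The cocycle $t_1u_2-t_2u_1$ has square $t_1t_2(t_1+t_2).$ This is the familiar relation in $H^*(B(\mathbb{Z}/2\oplus\mathbb{Z}/2);\mathbb{Z}),$ and it shows that the deformation is needed over $\mathbb{Z}$ too.
\end{example}

\begin{example}
Let $X=Y=BU,$ $f=1,$ and let $g=\psi^r$ be the Adams operation, so that $P$ is Quillen's space $F\psi^r.$ By the Wu formula we may take $\theta_i=\eta_i=\sum_{j=0}^{i-1}c_jc_{2i-1-j}.$ Therefore $H^*(F\psi^r;\mathbb{Z})$ is the cohomology of the algebra generated over $\mathbb{Z}[c_1,c_2,\dots]$ by anticommuting elements $u_i$ with
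\[
du_i=(1-r^i)c_i,\qquad u_i^2=\frac{(1-r^i)^2-1+r^{2i-1}}{2}\sum_{j=0}^{i-1}c_jc_{2i-1-j}.
\]
Modulo $2$ the coefficient of the sum is $0$ for $r\equiv1$ and $1$ for $r\equiv3\pmod4,$ in agreement with \cite{Qui}.
\end{example}

\end{document}
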